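\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\He}{\mathbf H}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\rr}{\mathbf r}
\newcommand{\ww}{\mathbf w}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Yangian action on the Hardy space and fermionization\\ of a chiral gas in an arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the Hardy space of the $N$-torus we define a self-adjoint action of the degenerate affine Hecke algebra which depends on an arbitrary continuous real function $v$. Its first central element is the Hamiltonian of $N$ chiral particles with a contact interaction in the external potential $v$. For $v=0$ this is the multi-component quantum cubic Szeg\H o model, which we obtain as a field theory limit of the Haldane--Shastry chain at the ferromagnetic vacuum. We prove that, for every $v$ and for bosons or fermions with any number of components, the energy levels are those of free spinless fermions governed by the Lax operator of the Benjamin--Ono equation. The space of states is decomposed into irreducible Yangian modules.
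\end{abstract}

\section{Introduction}

The Haldane--Shastry chain and the spin Calogero--Sutherland model have a Yangian symmetry \cite{BGHP} which survives when the number of particles becomes infinite. Near the antiferromagnetic vacuum the resulting field theory is the level-1 WZW model \cite{HHTBP}. For the dynamical model this limit was constructed in \cite{U}, and its $q$-deformation, a level-0 action on the Fock space, by Takemura and Uglov \cite{TU}.

The scalar Calogero--Sutherland model has led to a different field theory, the quantum Benjamin--Ono hierarchy \cite{NS}. The programme behind \cite{TU} was to see the spin side and the scalar side of the subject inside one structure.

A third field theory arose independently of long-range models. It is the cubic Szeg\H o equation of G\'erard and Grellier \cite{GG}. Its canonical quantization describes bosons with non-negative momenta and a contact interaction. The spectrum of this system consists of integers, a fact first observed numerically \cite{EP} and recently taken up by De Clerck and Evnin \cite{DE1,DE2}.

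In this paper we show that the three subjects meet at the \emph{ferromagnetic} end of the spin chain, and we solve the model that appears there. Let $\HH$ be the Hardy space of the circle, $v$ a continuous real function, $T_v$ its Toeplitz operator and $D=z\partial_z$. The operator $L=D+T_v$ is the Lax operator of the Benjamin--Ono equation \cite{GK}. Denote its eigenvalues by $\la_0<\la_1<\cdots$. Our model is
\begin{equation}\label{e:H}
H_N=\sum_{i=1}^N L^{(i)}+\sum_{1\le i<j\le N}\delta_{ij}\qquad\text{on }\HH^{\otimes N},
\end{equation}
where $\delta_{ij}$ is the compression of $2\pi\delta(x_i-x_j)$ to the Hardy space. No symmetry is imposed on the wave functions, so bosons and fermions with any number $n$ of components are all included.

The first problem is to diagonalize $H_N$. We write it as $d_1+\dots+d_N$, where the $d_i$ are commuting self-adjoint operators which, together with the permutations, represent the degenerate affine Hecke algebra. We prove that their joint spectrum is simple and consists of the points
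\[
(\la_{r_1},\dots,\la_{r_N}),\qquad r_1,\dots,r_N\ \text{pairwise distinct}.
\]
Consequently $H_N$ is unitarily equivalent to $N$ free spinless fermions with one-body Hamiltonian $L$, tensored with the regular representation of $S_N$. The corresponding property of the non-relativistic Bose gas in an arbitrary trap is known at infinite coupling \cite{Gi}. Here it holds exactly at a finite coupling.

The second problem is to find the symmetry of the energy levels. For $n$-component particles the Yangian $Y(\gl_n)$ commutes with $H_N$. We determine all irreducible components of this action. A level splits precisely when $\la_k-\la_{k-1}=1$ for two occupied levels, that is, when a spectral gap of the Benjamin--Ono Lax operator is closed between them. As applications we compute the partition function and the density profiles for every $v$, and the return amplitude of a condensate for generic $v$.

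Several earlier constructions are close to ours. Stable limits of Cherednik operators on polynomials with symmetric function coefficients are studied in \cite{CGM,IW,Mi}. Our $d_i$ may be viewed as a semiclassical form of them, with the Fock space replaced by a classical field $v$. For finite chains, the relation between Gaudin operators and the classical Calogero--Moser system is known as quantum--classical duality, see \cite{BLZZ,LRS}. Theorem \ref{t:main} is a self-adjoint, infinite-dimensional counterpart of it, proved independently of those results. The descent combinatorics at $v=0$ is that of the coinvariant algebra \cite{ABR,Gr}. A quantum Lax operator for the Szeg\H o Hamiltonian was introduced in \cite{DE1}. For one-component bosons with $v=0$ we claim no novelty for the integrality of the spectrum. To our knowledge the solvability in an arbitrary potential, and the Yangian decomposition for all statistics, are new. We treat only the Yangian case $q=1$, and for non-constant $v$ only the value of the coupling in (\ref{e:H}).

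Sec.~2 fixes the notation. In sec.~3 we construct the operators $d_i$ and relate them to the Haldane--Shastry chain. Their joint eigenvectors are found in sec.~4. The Yangian decomposition and its consequences occupy sec.~5. The representation theory that we quote is stated in the Appendix.

\section{Preliminaries}

\subsection{Hardy space}

Let $z=e^{ix}$, and let $\HH\subset L^2(S^1,dx/2\pi)$ be the closed span of the orthonormal vectors $z^a$, $a\ge0$. Put $\HH_N=\HH^{\otimes N}$ and $\HH_0=\C$. The polynomials form a dense subspace $\PP_N=\bigoplus_K\PP_N^K$, graded by the total degree. We write $D_i=z_i\partial_{z_i}$ and $\Lambda=\sum_iD_i$. The domain of $\Lambda$ is denoted by $\DD_N$. The operator $s_{ij}$ exchanges $z_i$ and $z_j$, and $s_i=s_{i,i+1}$. The isometry $\iota:\HH_N\to\HH_{N+1}$ regards a function as independent of $z_{N+1}$. Its adjoint sets $z_{N+1}=0$.

A \emph{potential} is a continuous real function $v$ on $S^1$, and $\|v\|$ is its maximum norm. The Toeplitz operator $T_v$ is multiplication by $v$ followed by the projection to $\HH$. The contact interaction is
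\[
\delta_{ij}\,z_i^mz_j^a=\sum_{b=0}^{m+a}z_i^bz_j^{m+a-b}.
\]
On $\PP_N^K$ we have $0\le\delta_{ij}\le K+1$. A superscript $0$ will indicate that $v=0$. The operator $H_N^0=\Lambda+\sum_{i<j}\delta_{ij}$ preserves the degree and is self-adjoint on $\DD_N$. Hence $H_N$ is self-adjoint on $\DD_N$, and
\begin{equation}\label{e:lower}
H_N\ge\Lambda-N\|v\| .
\end{equation}
In particular $e^{-\beta H_N}$ is of trace class for $\beta>0$.

\subsection{The Lax operator}

Let $f_0,f_1,\dots$ be orthonormal eigenvectors of $L=D+T_v$, with eigenvalues $\la_0\le\la_1\le\cdots$. By the min-max principle
\begin{equation}\label{e:lip}
|\la_r(v)-\la_r(v')|\le\|v-v'\|,\qquad \la_r(0)=r .
\end{equation}
We have $\langle zf,L\,zf\rangle=\langle f,Lf\rangle+\|f\|^2$. The same principle, applied to the subspace $z\{f_0,\dots,f_{r-1}\}^\perp$ of codimension $r+1$, gives the gap inequality of \cite{GK}:
\begin{equation}\label{e:gap}
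\la_{r+1}-\la_r\ge1 .
\end{equation}
Put $\kappa_r=|\langle f_r,1\rangle|^2$ and
\[
G(u)=\langle1,(u-L)^{-1}1\rangle=\sum_{r\ge0}\frac{\kappa_r}{u-\la_r}.
\]

\begin{lemma}\label{l:dense}
Let $R\subset\mathbb Z_{\ge0}$ be finite. The real trigonometric polynomials with $\kappa_r\ne0$ for all $r\in R$ are dense in the space of potentials.
\end{lemma}

\begin{proof}
Consider the real trigonometric polynomials of degree at most $m$, where $m\ge\max R$. The eigenvalues are simple by (\ref{e:gap}), so each $\kappa_r$ is a real-analytic function on this space \cite{Ka}. It is not identically zero. Indeed $\kappa_0(0)=1$, and for $r\ge1$ and $v=t(z^r+z^{-r})$ first order perturbation theory gives $\kappa_r=t^2/r^2+O(t^3)$. Thus $\prod_{r\in R}\kappa_r$ is non-zero on a dense subset. Now let $m$ grow.
\end{proof}

\subsection{Degenerate affine Hecke algebra}

The algebra $\He_N$ is generated by $\C[S_N]$ and commuting elements $d_1,\dots,d_N$, subject to
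\begin{equation}\label{e:hecke}
d_{i+1}s_i=s_id_i+1,\qquad d_js_i=s_id_j\quad(j\ne i,i+1).
\end{equation}
A joint eigenvector of the $d_i$ with eigenvalues $\ww=(w_1,\dots,w_N)$ is said to have \emph{weight} $\ww$. Suppose that $\Phi$ has weight $\ww$ and $w_i\ne w_{i+1}$. By (\ref{e:hecke}),
\begin{equation}\label{e:inter}
\Phi'=(s_i-c)\Phi,\qquad c=\frac1{w_{i+1}-w_i},
\end{equation}
is zero or has weight $s_i\ww$. If the generators are symmetric operators, then $\Phi'\perp\Phi$, and therefore
\begin{equation}\label{e:norm}
\|\Phi'\|^2=(1-c^2)\|\Phi\|^2 .
\end{equation}

We shall use the following operators on $\PP_M$:
\begin{equation}\label{e:xi}
\xi_i=\sum_{j\ne i}\frac{z_j}{z_i-z_j}(s_{ij}-1)+\sum_{j<i}s_{ij},\qquad i=1,\dots,M .
\end{equation}
Up to sign they are the Cherednik operators with the derivative term set to zero, so they commute with each other \cite{BGHP}. They also commute with multiplication by symmetric polynomials.

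\section{An action of the degenerate affine Hecke algebra in the Hardy space}

\subsection{The operators $d_i$}

For $i\ne j$ define
\begin{equation}\label{e:X}
X_{ij}f=z_j\,\frac{s_{ij}f-f|_{z_i=z_j}}{z_i-z_j},\qquad\text{so that}\qquad
X_{ij}\,z_i^mz_j^a=\sum_{b=0}^{a-1}z_i^bz_j^{m+a-b}.
\end{equation}
Here $f|_{z_i=z_j}$ is obtained by substituting $z_j$ for $z_i$. Set
\begin{equation}\label{e:d}
d_i=L^{(i)}+\sum_{j\ne i}X_{ij}+\sum_{j<i}s_{ij},\qquad i=1,\dots,N.
\end{equation}

Consider the matrix element between $z_i^mz_j^{K-m}$ and $z_i^bz_j^{K-b}$. For $X_{ij}$ it is $1$ if $m+b<K$, and $0$ otherwise. For $s_{ij}$ the condition is $m+b=K$, and for $X_{ji}$ it is $m+b>K$. Hence $X_{ij}$ is symmetric, and $X_{ij}+s_{ij}+X_{ji}=\delta_{ij}$.

Thus $d_i^0$ is a direct sum of Hermitian matrices acting in the spaces $\PP_N^K$, with norms $O(K+1)$. The operator $d_i=d_i^0+T_v^{(i)}$ is a bounded perturbation of it. So $d_i$ is self-adjoint, $\PP_N$ is a core for it, and its domain contains $\DD_N$. On $\DD_N$ the relations (\ref{e:hecke}) hold by inspection, and
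\begin{equation}\label{e:sum}
H_N=d_1+\dots+d_N,\qquad d_i\,\iota=\iota\,d_i\quad(i\le N).
\end{equation}
The last equality holds because $X_{i,N+1}\iota=0$. Since $\PP_N$ is a core, $\iota$ also intertwines the resolvents and the spectral projections of the $d_i$.

It remains to prove commutativity.

\begin{prop}\label{p:commute}
Let $v$ be a real trigonometric polynomial. Then $\HH_N$ has an orthonormal base of joint eigenvectors of $d_1,\dots,d_N$, and every joint eigenvector lies in $\DD_N$.
\end{prop}

The proof rests on a Lemma which expresses the $d_i$ through a system with many more particles.

\begin{lemma}\label{l:reduce}
Let $M\ge N$ and $p_k=z_1^k+\dots+z_M^k$. For $f\in\PP_N\subset\PP_M$ and $i\le N$,
\begin{equation}\label{e:reduce}
\xi_if=d_i^0f-\sum_{k\ge1}p_k\,T^{(i)}_{z^{-k}}f .
\end{equation}
\end{lemma}

\begin{proof}
For an indeterminate $y$ put
\[
Q(y)f=y\,\frac{f-f|_{z_i=y}}{z_i-y}=\sum_{k\ge1}y^k\,T^{(i)}_{z^{-k}}f .
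\]
Note that $Q(z_i)f=D_if$. For $j>N$ the $j$-th term of the first sum in (\ref{e:xi}) is $-Q(z_j)f$. These terms add up to
\[
-\sum_{k\ge1}p_kT^{(i)}_{z^{-k}}f+D_if+\sum_{j\le N,\ j\ne i}Q(z_j)f .
\]
For $j\le N$, $j\neq i$, we have $\frac{z_j}{z_i-z_j}(s_{ij}-1)f+Q(z_j)f=X_{ij}f$. This gives (\ref{e:reduce}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:commute}]
Write $v=v_+(z)-\sum_{k\ge1}c_kz^{-k}$, where $v_+$ is a polynomial. We first check that the operators $\xi_i+v_+(z_i)$ commute. For $i<j$ the coefficient of $s_{ij}$ in $\xi_i$ is $\gamma=z_j/(z_i-z_j)$, and in $\xi_j$ it is $-\gamma$. Therefore
\[
[\xi_i,v_+(z_j)]+[v_+(z_i),\xi_j]=\gamma\,[s_{ij},v_+(z_i)+v_+(z_j)]=0 .
\]

By Lemma \ref{l:reduce}, $\xi_i+v_+(z_i)$ acts on $\PP_N$ as $d_i$ with each $c_k$ replaced by $p_k$. It also commutes with the $p_k$. Fix $f\in\PP_N$, and regard $[d_i,d_j]f$ as a polynomial in $z_1,\dots,z_N$ and in finitely many parameters $c_1,\dots,c_m$. This polynomial vanishes after the substitution $c_k=p_k$. For $M\ge N+m$ the elements $z_1,\dots,z_N,p_1,\dots,p_m$ are algebraically independent. Hence $[d_i,d_j]f=0$.

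Let $\mathcal S$ be the intersection of the domains of all powers of $\Lambda$, with its Fr\'echet topology. The $d_i$ are continuous on $\mathcal S$ and $\PP_N$ is dense in it, so they commute on $\mathcal S$. The Toeplitz operators $T_v^{(i)}$ preserve the domain of $\Lambda^k$, and $(H^0_N+1)^{-1}$ maps this domain into that of $\Lambda^{k+1}$. By induction on $k$, every eigenvector of $H_N$ lies in $\mathcal S$. So each eigenspace of $H_N$ is a finite-dimensional subspace of $\mathcal S$ preserved by the commuting symmetric operators $d_i$. Diagonalizing them there gives the base. A joint eigenvector of weight $\ww$ is a combination of base vectors of that weight. These all lie in the eigenspace of $H_N$ with eigenvalue $\sum w_i$.
\end{proof}

\subsection{Relation with the Haldane--Shastry chain}

This subsection explains the origin of the model and is not used in later proofs. Let $\Sigma_M$ be the set of orderings $(z_1,\dots,z_M)$ of the $M$-th roots of unity. The Haldane--Shastry Hamiltonian acts on functions on $\Sigma_M$ by
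\[
H_{\rm HS}=\sum_{i<j}h(z_i,z_j)(1-s_{ij}),\qquad h(z,y)=-\frac{2zy}{(z-y)^2}.
\]
Its Yangian is built from the $\xi_i$ \cite{BGHP}. Functions which depend only on $z_1,\dots,z_N$ describe $N$ magnons over the ferromagnetic vacuum. Let $\rho_M$ be the restriction of polynomials in $\PP_N$ to $\Sigma_M$. Define
\[
H_{\min}=\sum_iD_i^2+2\sum_{i<j}\mu_{ij},\qquad
\mu_{ij}\,z_i^mz_j^a=\sum_{b+b'=m+a}\min(m,a,b,b')\,z_i^bz_j^{b'} ,
\]
where $b,b'\ge0$. On symmetric functions this is the second conserved charge of the quantum Szeg\H o model considered in \cite{DE1}.

\begin{prop}\label{p:HS}
On polynomials of degree at most $M-N$ the map $\rho_M$ is injective, and
\[
\xi_i\,\rho_M=\rho_M\,d_i^0\quad(i\le N),\qquad H_{\rm HS}\,\rho_M=\rho_M\,(M\Lambda-H_{\min}).
\]
\end{prop}

\begin{proof}
Suppose $\rho_Mf=0$. Then $f\prod_{i<j\le N}(z_i-z_j)$ vanishes on all $N$-tuples of $M$-th roots of unity and has degree less than $M$ in each variable, so $f=0$. The first relation is Lemma \ref{l:reduce}, since $p_k=0$ on $\Sigma_M$ for $0<k<M$.

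For the second we use $\sum_{y\ne z}h(z,y)(z^a-y^a)=a(M-a)z^a$, valid for $0\le a\le M$ when $y,z$ are $M$-th roots of unity. Separating the terms with $j>N$, as in Lemma \ref{l:reduce}, we get
\[
H_{\rm HS}f=\sum_{i\le N}D_i(M-D_i)f+\sum_{i<j\le N}h(z_i,z_j)\bigl(f|_{z_i=z_j}+f|_{z_j=z_i}-f-s_{ij}f\bigr).
\]
For $f=z_i^mz_j^a$ the last bracket is $(z_i^m-z_j^m)(z_i^a-z_j^a)$. Its product with $h(z_i,z_j)$ is $-2\mu_{ij}f$.
\end{proof}

So at fixed degree the magnon operators of the chain stabilize as $M\to\infty$, and the limit is the model (\ref{e:H}) with $v=0$.

\section{A base of joint eigenvectors}

Let $I_N$ be the set of sequences $\rr=(r_1,\dots,r_N)$ of pairwise distinct non-negative integers. Write $\la_\rr=(\la_{r_1},\dots,\la_{r_N})$, and let $|\ww|$ be the sum of the entries of a sequence $\ww$. An entry $k\ge1$ of $\rr$ is a \emph{descent} if $k-1$ does not occur to the left of it. Denote by $\Des(\rr)$ the set of descents and by $\maj(\rr)$ their sum. This section is devoted to the following result.

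\begin{thm}\label{t:main}
For every potential $v$ the space $\HH_N$ has an orthonormal base $\{\Phi_\rr\mid\rr\in I_N\}$, contained in $\DD_N$, such that
\[
d_i\Phi_\rr=\la_{r_i}\Phi_\rr\qquad(i=1,\dots,N).
\]
If $v=0$, then $\Phi_\rr$ is a homogeneous polynomial of degree $\maj(\rr)$.
\end{thm}

We construct the vectors $\Phi_\rr$ by adding one particle at a time. Completeness is then proved by counting at $v=0$, and by analytic continuation in general.

\subsection{Admissible vectors}

For non-real $u$ define a bounded operator on $\HH_k$ by
\[
A_k(u)=\iota^*(u-d_{k+1})^{-1}\iota .
\]
Thus $A_0(u)=G(u)$. Compressed resolvents of this kind are familiar from the theory of Jucys--Murphy elements and from \cite{NS}. For $\ww\in\mathbb R^k$ put
\begin{equation}\label{e:Gw}
G_\ww(u)=G(u)\prod_{i=1}^k\frac{u-w_i}{u-w_i-1}.
\end{equation}
A non-zero vector $\Phi\in\DD_k$ of weight $\ww$ is called \emph{admissible} if $A_k(u)\Phi=G_\ww(u)\Phi$ for all non-real $u$. The vector $1\in\HH_0$ is admissible.

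\begin{lemma}\label{l:moves}
Let $v$ be a real trigonometric polynomial, and let $\Phi\in\HH_k$ be admissible of weight $\ww$.

{\rm(i)} If $w_{i+1}-w_i\notin\{0,1,-1\}$, then the vector {\rm(\ref{e:inter})} is admissible of weight $s_i\ww$.

{\rm(ii)} Suppose $G_\ww$ has a pole at $w'$, and let $P$ be the projection onto the kernel of $d_{k+1}-w'$ in $\HH_{k+1}$. Then the pole is simple, $\Psi=P\iota\Phi$ is admissible of weight $(\ww,w')$, and
\begin{equation}\label{e:res}
\|\Psi\|^2=\|\Phi\|^2\operatorname*{Res}_{u=w'}G_\ww(u).
\end{equation}
\end{lemma}

\begin{proof}
(i) The vector is non-zero by (\ref{e:norm}). The operator $A_k(u)$ commutes with $s_1,\dots,s_{k-1}$, and $G_\ww$ is symmetric in $\ww$.

(ii) The spectral measure of $d_{k+1}$ in the vector $\iota\Phi$ has Stieltjes transform
\[
\langle\Phi,A_k(u)\Phi\rangle=\|\Phi\|^2G_\ww(u).
\]
A pole of a Stieltjes transform is simple, and its residue is the mass of an atom. This gives (\ref{e:res}) and $\Psi\ne0$. By (\ref{e:sum}) and Proposition \ref{p:commute}, $\Psi$ has weight $(\ww,w')$ and lies in $\DD_{k+1}$.

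To compute $A_{k+1}(u)\Psi$ we work in $\HH_{k+2}$ and put $s=s_{k+1}$. On polynomials, (\ref{e:hecke}) gives $(u-d_{k+2})s=s(u-d_{k+1})-1$. Since polynomials form a core,
\[
(u-d_{k+2})^{-1}s=s(u-d_{k+1})^{-1}+(u-d_{k+2})^{-1}(u-d_{k+1})^{-1}.
\]
Apply this identity to $\iota\iota\Phi$, which is fixed by $s$, and then apply $\iota^*$. Let $g=(u-d_{k+1})^{-1}\iota\Phi\in\HH_{k+1}$. We obtain
\[
A_{k+1}(u)\iota\Phi=\iota^*s\iota g+A_{k+1}(u)g .
\]
Now $\iota^*s\iota g$ is the function $g(z_1,\dots,z_k,0)$, that is, $\iota A_k(u)\Phi$. Therefore
\[
A_{k+1}(u)\bigl(1-(u-d_{k+1})^{-1}\bigr)\iota\Phi=G_\ww(u)\,\iota\Phi .
\]
By Proposition \ref{p:commute} in $\HH_{k+2}$, and by (\ref{e:sum}), the projection $P$ commutes with $A_{k+1}(u)$. Applying $P$ we find
\[
A_{k+1}(u)\Psi=G_\ww(u)\,\frac{u-w'}{u-w'-1}\,\Psi=G_{(\ww,w')}(u)\Psi .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:exist}
Let $v$ be a potential and $\rr\in I_N$.

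{\rm(i)} Suppose $v_j\to v$ uniformly, and $\Phi_j$ is an admissible unit vector for $v_j$ of weight $\la_\rr(v_j)$. Then a subsequence of the $\Phi_j$ converges to an admissible unit vector for $v$ of weight $\la_\rr(v)$.

{\rm(ii)} There is an admissible vector for $v$ of weight $\la_\rr(v)$.
\end{lemma}

\begin{proof}
(i) By (\ref{e:sum}) and (\ref{e:lower}) the numbers $\langle\Phi_j,\Lambda\Phi_j\rangle$ are bounded. Since $\Lambda$ has compact resolvent, a subsequence converges in norm to a unit vector $\Phi$. Along it the vectors
\[
d_i^0\Phi_j=(\la_{r_i}(v_j)-T^{(i)}_{v_j})\Phi_j
\]
converge, and so do the vectors $H_N^0\Phi_j$. These operators are closed, so $\Phi\in\DD_N$ and $\Phi$ has weight $\la_\rr(v)$. By the resolvent identity, $A_N(u)$ and $G(u)$ depend norm-continuously on $v$. Hence $\Phi$ is admissible.

(ii) By (i) and Lemma \ref{l:dense} we may assume that $v$ is a trigonometric polynomial with $\kappa_{r_i}\ne0$ for all $i$. Let $\ww=(\la_{r_1},\dots,\la_{r_k})$ with $k<N$. The function $G$ has a pole at $\la_{r_{k+1}}$. The numerators in (\ref{e:Gw}) do not vanish there, because the $\la_r$ are distinct. So $G_\ww$ has a pole at $\la_{r_{k+1}}$. Starting from $1\in\HH_0$, apply Lemma \ref{l:moves}(ii) $N$ times.
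\end{proof}

Vectors of different weights are orthogonal. We have therefore obtained an orthonormal family indexed by $I_N$, and must show that it is complete.

\subsection{The zero potential}

Here $\la_r=r$ and $G(u)=1/u$.

\begin{lemma}\label{l:degree}
Let $v=0$. For each $\rr\in I_N$ there is an admissible polynomial of weight $\rr$ and of degree at most $\maj(\rr)$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial.

Suppose first that all entries of $\rr$ are descents, so that $\maj(\rr)=|\rr|$. The vector given by Lemma \ref{l:exist} is an eigenvector of $H^0_N$ with eigenvalue $|\rr|$. The operator $H_N^0$ preserves the degree and is at least $K$ on $\PP_N^K$. So this vector has no components of degree greater than $|\rr|$.

Otherwise let $m$ be the largest entry which is not a descent. Either $m=0$, or $m-1$ stands to the left of $m$. If $m+1$ occurs, it is a descent, so it also stands to the left of $m$. Let $\rr'$ be $\rr$ with the entry $m$ deleted. Then $\Des(\rr')=\Des(\rr)$. By induction there is an admissible polynomial of weight $\rr'$ and degree at most $\maj(\rr)$.

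The function
\[
G_{\rr'}(u)=\frac1u\prod_i\frac{u-r'_i}{u-r'_i-1}
\]
has a pole at $m$. Lemma \ref{l:moves}(ii) produces an admissible vector of weight $(\rr',m)$. No entry to the right of $m$ in $\rr$ equals $m\pm1$. So by Lemma \ref{l:moves}(i) we can move $m$ from the end to its place in $\rr$. Neither operation raises the degree, because the $d^0_i$ and $s_i$ preserve the grading.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} for $v=0$]
To $\rr\in I_N$ with all entries less than $M$ assign a word $a_0a_1\dots a_{M-1}$ as follows. Put $a_k=i$ if $r_i=k$, and $a_k=N+1$ if $k$ does not occur in $\rr$. This is a bijection onto the rearrangements of the multiset consisting of $1,\dots,N$ and $M-N$ copies of $N+1$. Moreover $a_{k-1}>a_k$ exactly when $k\in\Des(\rr)$. So $\maj(\rr)$ is the major index of the word. By MacMahon's formula \cite[Ch.~3]{An}, the generating function of the major index on these words is $(1-t)^{-N}\prod_{j=M-N+1}^M(1-t^j)$. Letting $M\to\infty$ we get
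\[
\sum_{\rr\in I_N}t^{\maj(\rr)}=(1-t)^{-N}=\sum_Kt^K\dim\PP_N^K .
\]

Let $\Phi_\rr$ be the normalized polynomials of Lemma \ref{l:degree}. Those with $\maj(\rr)\le K$ are orthonormal and have degree at most $K$. Their number is the dimension of the space of all polynomials of degree at most $K$, so they form a base of it. Since this holds for every $K$, the $\Phi_\rr$ form a base of $\HH_N$. Each $\Phi_\rr$ is orthogonal to the polynomials of degree less than $\maj(\rr)$, and so is homogeneous of that degree.
\end{proof}

\subsection{Arbitrary potential}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose admissible unit vectors $\Phi_\rr$ of weight $\la_\rr$ by Lemma \ref{l:exist}. They are orthonormal, and $H_N\Phi_\rr=|\la_\rr|\Phi_\rr$.

Assume first that $N\|v\|<1/2$. By the case already proved, the eigenvalues of $H^0_N$, with multiplicities, are the integers $|\rr|$, $\rr\in I_N$. By the min-max principle every eigenvalue of $H_N$ lies in an interval $(m-\frac12,m+\frac12)$ with $m\in\mathbb Z$. The number of eigenvalues in this interval is $\#\{\rr\mid|\rr|=m\}$. By (\ref{e:lip}), the $\Phi_\rr$ with $|\rr|=m$ already supply this many. Hence the family is complete.

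Now let $v$ be arbitrary, and put $V=\sum_iT_v^{(i)}$. We have just shown that for small real $t$
\begin{equation}\label{e:trace}
\Tr_{\HH_N}e^{-(H_N^0+tV)}=\sum_{\rr\in I_N}e^{-|\la_\rr(tv)|}=N!\,\Tr_{\wedge^N\HH}\,e^{-(\Lambda+tV)} .
\end{equation}
The second equality holds for all real $t$, as it is the partition function of free fermions.

The two outer expressions are entire functions of $t$. Indeed, let $A$ be either $H^0_N$, or $\Lambda$ on $\wedge^N\HH$. By H\"older's inequality for traces, the $m$-th term of the Dyson series of $\Tr e^{-(A+tV)}$ is bounded by $|t|^m\|V\|^m\Tr e^{-A}/m!$.

So (\ref{e:trace}) holds at $t=1$. The vectors $\Phi_\rr$ then account for the whole trace of the positive injective operator $e^{-H_N}$. Their orthogonal complement is therefore zero.
\end{proof}

The joint spectrum is simple, so each $\Phi_\rr$ is unique up to a phase, and it is admissible. Theorem \ref{t:main} also extends Proposition \ref{p:commute} to all potentials. The proof of Lemma \ref{l:moves} used nothing else about $v$, so that Lemma holds for all potentials as well.

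\section{Decomposition of the space of states with respect to the Yangian action}

\subsection{Decomposition of the space $\HH_N$}

Let $R\subset\mathbb Z_{\ge0}$ have $N$ elements. Let $E^R$ be the span of the $\Phi_\rr$ with $\rr$ an ordering of $R$. On it $H_N$ is the scalar $\sum_{r\in R}\la_r$. Put
\[
B(R)=\{k\in R\mid k-1\in R,\ \la_k=\la_{k-1}+1\}.
\]
For $J\subset B(R)$ let $E^{R,J}\subset E^R$ be spanned by those $\Phi_\rr$ for which $J$ is exactly the set of $k\in B(R)$ that precede $k-1$ in $\rr$.

To the pair $(R,J)$ we attach a collection $\Theta(R,J)$ of ribbons, that is, connected skew diagrams without $2\times2$ squares. It has one box for each $k\in R$, and this box is given the content $\la_k$. For $k\in B(R)$ the box $k$ is placed immediately above the box $k-1$ if $k\in J$, and immediately to its right if $k\notin J$. No other boxes are adjacent. We write $s_\theta$ for the skew Schur function of a ribbon $\theta$, and $\theta'$ for the transposed ribbon.

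\begin{prop}\label{p:hecke}
The spaces $E^{R,J}$ are pairwise non-isomorphic irreducible $\He_N$-modules, and $\HH_N$ is their orthogonal direct sum. As an $S_N$-module, $E^{R,J}$ has Frobenius characteristic $\prod_{\theta\in\Theta(R,J)}s_\theta$, and $E^R$ is the regular representation.
\end{prop}

\begin{proof}
By (\ref{e:inter}), (\ref{e:norm}) and the simplicity of the joint spectrum,
\[
s_i\Phi_\rr=c\,\Phi_\rr+c'\,\Phi_{s_i\rr},\qquad c=(\la_{r_{i+1}}-\la_{r_i})^{-1},\qquad|c'|^2=1-c^2 .
\]
By (\ref{e:gap}), $c'$ vanishes exactly when $\{r_i,r_{i+1}\}=\{k-1,k\}$ with $k\in B(R)$. Hence $E^{R,J}$ is a submodule.

Place the number $i$ in the box $r_i$. This identifies the orderings occurring in $E^{R,J}$ with the standard tableaux of shape $\Theta(R,J)$, and the weights with their content sequences. Any two standard tableaux are joined, through standard tableaux, by exchanges of consecutive numbers. Along such a path $c'\ne0$. A submodule is spanned by some of the $\Phi_\rr$, since the weights are distinct, so $E^{R,J}$ is irreducible. Different pairs $(R,J)$ have no weights in common.

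The characteristic is now given by (A1) in the Appendix. The product of two ribbon Schur functions is the sum of their two concatenations. Therefore the sum of the characteristics over all $J$ is $s_{(1)}^N$, which is the characteristic of the regular representation.
\end{proof}

\begin{cor}\label{c:fermion}
For every potential there is an $S_N$-equivariant unitary map
\[
\HH_N\longrightarrow(\wedge^N\HH)\otimes\C[S_N],
\]
with $S_N$ acting on the second factor only, which transforms $H_N$ into $\bigl(\sum_iL^{(i)}\bigr)\otimes1$.
\end{cor}

\begin{proof}
Map $E^R$ onto $(\bigwedge_{r\in R}f_r)\otimes\C[S_N]$.
\end{proof}

In particular the spectrum of the interacting system depends only on the spectrum of $L$. It is therefore conserved when $-v$ moves along a smooth solution of the Benjamin--Ono equation, normalized as in \cite{GK}.

\subsection{Decomposition of the space of states}

Let $\ep=1$ for bosons and $\ep=-1$ for fermions. Let $P_{ij}$ be the permutation of tensor factors in $(\C^n)^{\otimes N}$. For an $S_N$-module $E$ put
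\[
W^\ep(E)=\{\psi\in E\otimes(\C^n)^{\otimes N}\mid s_iP_{i,i+1}\psi=\ep\psi\ \text{ for all }i\}.
\]
The space of states of $N$ particles with $n$ components is $W^\ep(\HH_N)$. For $\ep=-1$ it is the wedge product $\wedge^N(\HH\otimes\C^n)$. The Yangian $Y(\gl_n)$ acts on each $W^\ep(E^{R,J})$ through the monodromy matrix
\begin{equation}\label{e:mono}
\mathsf T(u)=\Bigl(1+\frac{P_{01}}{u+\ep d_1}\Bigr)\cdots\Bigl(1+\frac{P_{0N}}{u+\ep d_N}\Bigr),
\end{equation}
where the index $0$ refers to an auxiliary copy of $\C^n$. This action commutes with $H_N$.

\begin{thm}\label{t:yangian}
For every potential,
\[
W^\ep(\HH_N)=\bigoplus_{|R|=N}\ \bigoplus_{J\subset B(R)}W^\ep(E^{R,J}).
\]
Every non-zero summand is an irreducible $Y(\gl_n)$-module, on which $H_N$ equals $\sum_{r\in R}\la_r$. Its $\gl_n$-character is
\[
\prod_{\theta\in\Theta(R,J)}s_\theta(x_1,\dots,x_n)\quad(\ep=1),\qquad
\prod_{\theta\in\Theta(R,J)}s_{\theta'}(x_1,\dots,x_n)\quad(\ep=-1).
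\]
For fixed $R$ these characters add up to $(x_1+\dots+x_n)^N$.
\end{thm}

\begin{proof}
The decomposition and the energies come from Proposition \ref{p:hecke}. Irreducibility follows from that Proposition and (A2) in the Appendix. The characters are obtained from the Frobenius characteristics by Schur--Weyl duality.
\end{proof}

Thus $W^\ep(E^R)$ is irreducible, of dimension $n^N$, when $B(R)$ is empty. At $v=0$ all gaps are closed, and the ribbons correspond to the maximal runs of consecutive integers in $R$.

\subsection{Consequences}

By Theorem \ref{t:yangian}, bosons and fermions have the same grand partition function:
\begin{equation}\label{e:Xi}
\sum_{N\ge0}\zeta^N\,\Tr_{W^\ep(\HH_N)}e^{-\beta H_N}=\det\bigl(1+n\zeta e^{-\beta L}\bigr),\qquad\beta>0 .
\end{equation}

Without a potential the coupling may be chosen freely. By Theorem \ref{t:main},
\begin{equation}\label{e:g}
\Bigl(\Lambda+g\sum_{i<j}\delta_{ij}\Bigr)\Phi_\rr=\bigl(\maj(\rr)+g(|\rr|-\maj(\rr))\bigr)\Phi_\rr\qquad(v=0).
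\end{equation}
So the Szeg\H o Hamiltonian $\sum_{i<j}\delta_{ij}$ acts on $\Phi_\rr$ by the sum of the entries of $\rr$ which are not descents. Since $\Lambda$ commutes with the $d_i^0$ and $s_i$, the Yangian decomposition at $v=0$ is valid for every $g$.

The next statement shows that the density profiles are also those of free fermions.

\begin{cor}
For every potential, the marginal of $|\Phi_\rr|^2$ in the variable $z_i$ is $|f_{r_i}|^2$. The total particle density in any normalized state in $W^\ep(E^R)$ is $\sum_{r\in R}|f_r|^2$.
\end{cor}

\begin{proof}
Let $\varphi$ be a potential, and let $\Phi^t_\rr$ correspond to $v+t\varphi$. By Lemma \ref{l:exist}(i) and uniqueness, we may choose phases so that $\Phi^t_\rr\to\Phi_\rr$ as $t\to0$. The self-adjointness of $d_i$ gives
\[
t\,\langle\Phi_\rr,\varphi(z_i)\Phi^t_\rr\rangle=\bigl(\la_{r_i}(v+t\varphi)-\la_{r_i}(v)\bigr)\langle\Phi_\rr,\Phi^t_\rr\rangle .
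\]
Divide by $t$ and let $t\to0$. The derivative of $\la_{r_i}$ is $\langle f_{r_i},\varphi f_{r_i}\rangle$, which proves the first claim. The same argument, applied to $H_N$ and two orderings of $R$, shows that the compression of $\sum_i\varphi(z_i)$ to $E^R$ is the scalar $\sum_{r\in R}\langle f_r,\varphi f_r\rangle$.
\end{proof}

Finally consider the constant function $1\in\HH_N$, a condensate of $N$ bosons with zero momentum. We assume that all $\kappa_r$ are non-zero. By Lemma \ref{l:dense} and Baire's theorem, this holds on a dense $G_\delta$ set of potentials.

\begin{cor}
If all $\kappa_r$ are non-zero, then $\la_r-\la_{r-1}>1$ for all $r\geq1$, and
\begin{gather}
|\langle\Phi_\rr,1\rangle|^2=\prod_{j=1}^N\kappa_{r_j}\prod_{i<j}\frac{\la_{r_j}-\la_{r_i}}{\la_{r_j}-\la_{r_i}-1},\label{e:overlap}\\
\langle1,e^{-itH_N}1\rangle=N!\sum_{|R|=N}\det\Bigl(\frac{\kappa_re^{-it\la_r}}{1+\la_r-\la_s}\Bigr)_{r,s\in R}.\label{e:return}
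\end{gather}
\end{cor}

\begin{proof}
If $\la_r=\la_{r-1}+1$, then $G_{(\la_{r-1})}$ has a double pole, contrary to Lemma \ref{l:moves}(ii). The projection of $1$ onto $\Phi_\rr$ is obtained by $N$ applications of that Lemma, and (\ref{e:overlap}) is the product of the residues (\ref{e:res}).

For distinct $y_1,\dots,y_N$ we have
\[
\sum_{\sigma\in S_N}\prod_{i<j}\Bigl(1+\frac1{y_{\sigma(j)}-y_{\sigma(i)}}\Bigr)=N!\,,
\]
because the left side is a symmetric rational function without poles and of degree at most zero, and it tends to $N!$ when all differences grow. Hence the sum of (\ref{e:overlap}) over the orderings of $R$ is
\[
N!\prod_{r\in R}\kappa_r\prod_{\substack{r,s\in R\\ r<s}}\frac{(\la_r-\la_s)^2}{(\la_r-\la_s)^2-1}.
\]
By the Cauchy determinant formula this equals $N!\det\bigl(\kappa_r/(1+\la_r-\la_s)\bigr)_{r,s\in R}$, and (\ref{e:return}) follows.
\end{proof}

\appendix
\section{Appendix}

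Here we state the two facts about $\He_N$ used in sec.~5.

\subsection{Modules attached to ribbons}

Let $\theta$ be a skew diagram with $k$ boxes, whose contents are all shifted by one constant. The skew Specht module of $\theta$ is an $\He_k$-module, with the $d_i$ acting as shifted Jucys--Murphy elements. Its weights are the content sequences of the standard tableaux of shape $\theta$, and its Frobenius characteristic is $s_\theta$.

For a collection $\Theta$ of such diagrams with $N$ boxes in all, induce the tensor product of these modules to $\He_N$. The result has Frobenius characteristic $\prod_{\theta\in\Theta}s_\theta$. By the shuffle lemma, its formal character is the sum of the content sequences of the standard tableaux of shape $\Theta$. The formal characters of irreducible finite-dimensional $\He_N$-modules are linearly independent. For both statements see \cite[Ch.~5]{Kl}. They imply:

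\medskip\noindent
{\bf(A1)} \emph{An irreducible $\He_N$-module whose weights are the content sequences of the standard tableaux of shape $\Theta$, each taken once, is isomorphic to this induced module. In particular its Frobenius characteristic is $\prod_{\theta\in\Theta}s_\theta$.}

\subsection{The Drinfeld functor}

For a finite-dimensional $\He_N$-module $E$, the entries of the matrix (\ref{e:mono}) preserve $W^\ep(E)$ and define an action of $Y(\gl_n)$ on it \cite{Dr,BGHP}. The two values of $\ep$ are related by the automorphism $s_i\mapsto-s_i$, $d_i\mapsto-d_i$ of $\He_N$. The following is due to Drinfeld \cite{Dr} for $N<n$, and to Arakawa \cite{Ar} in general.

\medskip\noindent
{\bf(A2)} \emph{If $E$ is irreducible, then $W^\ep(E)$ is either zero or an irreducible $Y(\gl_n)$-module.}

\medskip\noindent
In \cite{Ar} the functor is written with coinvariants instead of invariants. The two forms are exchanged by passing to dual modules.

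\end{document}
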